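\documentclass{amsart}
\usepackage{amscd,amssymb}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\tHH}{tHH}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\sm}{\wedge}

\begin{document}

\title[THH without cofibrancy]{Topological Hochschild homology without cofibrancy}
\author{Claude}
\date{Autonomous unpublished manuscript}
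\maketitle

\section{Introduction}

Symmetric spectra [HSS] and orthogonal spectra [MMSS] both have a point-set smash product. In either category, a ring spectrum $R$ and a bimodule $M$ therefore have a Hochschild complex $[j]\mapsto M\sm R^{\sm j}$, with realization $\tHH(R;M)$. B\"okstedt's older construction $\THH(R;M)$ of [B] avoids this smash product and is homotopy invariant. In this paper we decide whether cofibrancy is needed for the two to agree. It is not needed for orthogonal spectra, and it is needed for symmetric spectra.

Shipley compared the two constructions for cofibrant symmetric ring spectra in [Sh, 4.2.8]. Patchkoria and Sagave corrected one step of the proof and treated flat ring spectra [PS]. For flat orthogonal ring spectra, the comparison has been refined to respect cyclotomic structures [DMPSW] and anti-involutions [DMPR]. Flatness is what guarantees, in all of these results, that the smash products in the Hochschild complex are the derived ones. Sagave and Schwede asked whether the smash product of symmetric spectra, or that of orthogonal spectra, preserves all stable equivalences [SaS, Questions 1.4 and 1.5]. A positive answer would make flatness unnecessary.

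Our main result, Theorem \ref{thh-orth}, shows that $\tHH(R;M)\simeq\THH(R;M)$ for every orthogonal ring spectrum and every bimodule, provided the spaces that occur are paracompact and have the homotopy type of CW complexes. This condition concerns each space separately. Nothing is assumed about the structure maps, the latching maps, the group actions or the unit. The theorem rests on Theorem \ref{smash}, which says that under the same condition the smash product of any two orthogonal spectra is their derived smash product. Some condition on the spaces is unavoidable, so the second question of Sagave and Schwede has a negative answer if read literally, see Remark \ref{earring}. If homotopy groups are taken in the sense of Steenrod, paracompactness of the two factors is enough, see Theorem \ref{steenrod}.

For symmetric spectra of simplicial sets there is no point-set pathology, and one might expect the comparison to hold with no hypothesis. Theorem \ref{thh-sym} disproves this. It gives a commutative ring spectrum $R$, with injective structure maps, whose unit $S\to R$ is a level equivalence and for which the derived $\pi_1$ of $\tHH(R)$ has infinite rank. This also answers the first question of Sagave and Schwede in the negative. The hypothesis of [Sh, 4.2.8] can still be weakened to agreement with a flat spectrum in high levels, see Proposition \ref{high}.

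The main tool for orthogonal spectra is an affine subspace of $\R^\infty$ attached to each point of a spectrum. The points for which it contains the origin factor uniquely in a smash product, and they determine the stable homotopy type. The idea of analysing a convolution product through supports comes from [SaS], which builds on [Sc1]. The homology theory we use is due to Kahn, Kaminker and Schochet [KKS]. Our comparison is one of underlying spectra, and we make no claim about cyclotomic structures. We also do not decide whether the condition on the levels of $X\sm Y$ in Theorem \ref{smash} can be omitted once it is imposed on $X$ and $Y$.

{\em Outline.}
Section \ref{basics} fixes notation, recalls Steenrod homotopy and introduces affine supports. Section \ref{sec-smash} treats the smash product of orthogonal spectra. Section \ref{sec-thh} contains the comparison theorem and then the results on symmetric spectra, which can be read independently of the rest.

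\section{Basic definitions}\label{basics}

In this paper a space is a compactly generated weak Hausdorff space, and the words compact and paracompact include the Hausdorff condition. Symmetric spectra are formed from simplicial sets.

\subsection{Orthogonal spectra}
The letters $L$, $U$, $V$ denote finite dimensional subspaces of $\R^\infty$, and $O=\bigcup_n O(n)$. Let $\J(U,V)$ be the Thom space of pairs $(\varphi,w)$, where $\varphi\colon U\to V$ is a linear isometric embedding and $w\in V$ is orthogonal to its image. An orthogonal spectrum $X$ is a based continuous functor on $\J$. For $U\subset V$, $x\in X(U)$ and $w\in V$ orthogonal to $U$, we write $x+w\in X(V)$ for the value of the structure map.

\begin{definition}
A based space has {\em CW type} if it is based homotopy equivalent to a CW complex. An orthogonal spectrum is {\em admissible} if each of its levels, with the group action forgotten, is paracompact and has CW type.
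\end{definition}

For example, a spectrum whose levels are CW complexes or metrizable ANRs is admissible.

Let $U_a$ and $U'_a$ be spanned by the first $a$ odd and the first $a$ even basis vectors. The pairings $X(U_a)\sm Y(U_a')\to (X\sm Y)(\R^{2a})$ induce a map
\begin{equation}\label{mu}
\mu\colon \colim_a\pi_{*+2a}\bigl(X(U_a)\sm Y(U'_a)\bigr)\to\pi_*(X\sm Y).
\end{equation}
It is an isomorphism when $X$ and $Y$ are cofibrant [MMSS, \S 11].

Let $\UU X$ be the singular complex of the underlying symmetric spectrum of $X$. The functor $\UU$ preserves stable equivalences. Its left adjoint $\PP$ is strong symmetric monoidal, and the pair is a Quillen equivalence [MMSS, \S\S 10, 19].

\subsection{Steenrod homotopy}
The closed subspaces that arise below need not be included by cofibrations. We therefore use the homology theory of [KKS], whose construction is as follows.

For a compact based space $K$, let $C(K)$ be the spectrum with spaces $\map_*(K,S^m)$. Let $h_*(K)$ be the homotopy groups of the derived function spectrum $F(C(K),S)$. This is a homotopy functor. If $K'\subset K$ is closed and contains the basepoint, then $\map_*(K,S^m)\to\map_*(K',S^m)$ is a Serre fibration by Borsuk's homotopy extension theorem, with fibre $\map_*(K/K',S^m)$. So {\em every} such pair has a natural long exact sequence
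\[
\cdots\to h_*(K')\to h_*(K)\to h_*(K/K')\to h_{*-1}(K')\to\cdots .
\]
On finite complexes $h_*$ is stable homotopy, by Spanier--Whitehead duality.

\begin{definition}
For any based space $K$, let $h_*(K)$ be the colimit of $h_*$ over the compact based subsets of $K$. For orthogonal spectra put
\[
h_*(X)=\colim_n h_{*+n}(X(\R^n)),\qquad
h_*(X,Y)=\colim_a\colim_{K,K'}h_{*+2a}(K\sm K'),
\]
where $K\subset X(U_a)$ and $K'\subset Y(U_a')$ are compact based subsets.
\end{definition}

The pairings induce $\mu\colon h_*(X,Y)\to h_*(X\sm Y)$, and $1\in h_0(S^0)$ defines a Hurewicz map $\pi_*(X)\to h_*(X)$. The colimits over compact subsets are homotopy invariant, and on CW complexes they may be taken over finite subcomplexes. Hence, if the levels of $X$ and $Y$ have CW type, then $\pi_*(X)\cong h_*(X)$, and $h_*(X,Y)$ is identified with the source of \eqref{mu}.

Paracompactness is used only through the next lemma.

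\begin{lemma}\label{para}
Let $B$ be a subset of a paracompact space $K$. If no infinite subset of $B$ is closed and discrete in $K$, then the closure $\overline B$ is compact.
\end{lemma}

\begin{proof}
A paracompact space which is not compact contains an infinite closed discrete set. If $\overline B$ contained one, Tietze's theorem would give a continuous $f\colon K\to\R$ which is unbounded on $\overline B$, and so on $B$. Points $b_i\in B$ with $|f(b_i)|\to\infty$ would contradict the hypothesis.
\end{proof}

\begin{lemma}\label{real}
Let $f\colon K_\bullet\to K'_\bullet$ be a map of simplicial based spaces with paracompact terms. If each $f_j$ is an $h_*$-isomorphism, then so is $|f|$.
\end{lemma}

\begin{proof}
It is enough to construct a natural convergent spectral sequence from $H_*(h_*(K_\bullet))$ to $h_*(|K_\bullet|)$. Suppose first that $K_\bullet$ is generated by compact subsets in finitely many degrees. Then we use the skeleton filtration. The usual identification of its $E^2$-term [M, 11.14] needs cofibrations only to replace pairs by quotients, and $h_*$ allows this for all compact pairs.

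The general case follows by taking the colimit over simplicial subspaces of this kind, once we show that each compact $C\subset|K_\bullet|$ lies in the realization of one of them. The skeleta are closed, and $C$ lies in one of them; see [Sc2, Appendix A] for the point-set properties of realization. Let $B_j$ be the set of nondegenerate $x\in K_j$ whose open simplex meets $C$. Suppose that $\{x_i\}\subset B_j$ is infinite, closed and discrete, and choose interior points $t_i$ with $[x_i,t_i]\in C$. Every subset of $\{(x_i,t_i)\}$ is closed and saturated in $K_j\times\Delta^j$. So the points $[x_i,t_i]$ form an infinite closed discrete subset of $C$, which is impossible. By Lemma \ref{para} the sets $\overline B_j$ are compact, and they generate the required subspace.
\end{proof}

\subsection{Affine supports}
Supports are defined for the following class of spectra.

\begin{definition}
An orthogonal spectrum $X$ is {\em $n$-bounded} if, whenever $U\subset V$ and $\dim U\ge n$, the map $X(U)\to X(V)$, $x\mapsto x+0$, is injective and its image meets every $O(V)$-orbit. It is {\em bounded} if this holds for some $n$.
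\end{definition}

Let $X^N$ be the left Kan extension of the restriction of $X$ to levels at most $N$. The map $X^N\to X$ is a homeomorphism in those levels, and hence so is $X^N\sm Y^N\to X\sm Y$.

\begin{lemma}\label{skeleta}
For all $X$ and $Y$, the spectra $X^N$ and $X^N\sm Y^N$ are bounded.
\end{lemma}

\begin{proof}
The spectrum $Z=X^N\sm Y^N$ is a colimit of free spectra on levels at most $2N$, so $Z=Z^{2N}$. It thus suffices to treat $X^N$. The space $X^N(V)$ is the quotient of
\[
E(V)=\coprod_{p\le N}\J(\R^p,V)\times X(\R^p)
\]
by a closed equivalence relation $R_V$. This is the smallest one which identifies $(\psi\chi,x)$ with $(\psi,\chi x)$, and identifies each pair having a basepoint entry with the pair $(*,*)$ in the summand $p=0$. An element $((\varphi,w),x)$ lies in $E(L)$ for $L=\varphi(\R^p)+\R w$, and the effect of an isometry on it depends only on the restriction to $L$. Each generating identification also takes place in some $E(L)$ with $\dim L\le N+1$.

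Let $U\subset V$ with $\dim U\ge 3N+3$, and put $R'=O(V)\cdot R_U$. This is closed, because $O(V)$ is compact. If an element of $O(V)$ moves two points of $E(U)$ into $E(U)$, then some element of $O(U)$ has the same effect on them. So $R'$ restricts to $R_U$ on $E(U)$. Any three points of $E(V)$ can be moved into $E(U)$ simultaneously, so $R'$ is an equivalence relation. It contains the generating identifications, whence $R_V\subset R'$. This proves injectivity, and the statement about orbits is clear.
\end{proof}

Let $X$ be $n$-bounded, and let $X_\infty$ be the union of the sets $X(V)$ with $\dim V\ge n$. The group $O$ acts on $X_\infty$. Say that $z\in X_\infty$ is {\em supported on} $L$ if it is fixed by every element of $O$ which fixes $L$ pointwise. Points of $X(V)$ are supported on $V$.

If $z$ is supported on $L$ and on $L'$, it is supported on $L\cap L'$. To see this, take any $V$ with $z\in X(V)$ which properly contains $L+L'$. Let $P$ and $P'$ be the complements of $L$ and $L'$ in $V$, and let $c\in P\cap P'$ be a unit vector. The stabilizer of $z$ in $O(V)$ is closed. Its Lie algebra contains $c\sm P$ and $c\sm P'$, which generate $\Lambda^2(P+P')=\mathfrak{so}(P+P')$. The stabilizer also contains the reflection in $c$, so it contains $O(P+P')$, as required.

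Thus $z$ has a smallest support, $\supp z$, of dimension at most $n$. We use two properties of it.
\begin{enumerate}
\item[(S1)] If $\supp z\subset V$ and $\dim V\ge n$, then $z\in X(V)$.
\item[(S2)] Let $z_i\to z$ be a convergent net in $X(V)$. If $z_i$ is supported on $L_i\subset V$ and $L_i\to L$ in a Grassmannian, then $z$ is supported on $L$.
\end{enumerate}
For (S1), $z$ lies in some $X(U)$ with $\dim U=n$, and an isometry fixing $\supp z$ moves $U$ into $V$. For (S2), choose $g_i\to1$ in $O(V)$ with $g_iL_i=L$. Then $g_iz_i\to z$, and the points of $X(V)$ supported on $L$ form a closed set.

By (S1), $z+w\in X_\infty$ is well defined for every $w\perp\supp z$. It is supported on $\supp z+\R w$.

\begin{definition}
For $t>0$, choose $w\perp\supp z$ with $|w|^2=t$, and put
\[
A_t(z)=\{\,l\in\supp z : l+w\in\supp(z+w)\,\}.
\]
By equivariance this does not depend on $w$. The {\em affine support} of $z$ is $A(z)=A_0(z)=\bigcup_{t>0}A_t(z)$. We call $z$ {\em primitive} if $0\in A(z)$.
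\end{definition}

For example, the point $(\varphi,w)$ of the free spectrum $\J(U,-)$ has affine support $\varphi(U)+w$. The basepoint has empty affine support.

\begin{lemma}\label{affine}
Let $t\ge0$.
\begin{enumerate}
\item $A_t(z)$ is a possibly empty affine subspace. It decreases with $t$, and $A_{t+\epsilon}(z)=A_t(z)$ for small $\epsilon>0$.
\item $A_t(z+w)=A_{t+|w|^2}(z)+w$ for all $w\perp\supp z$.
\item If $A(z)$ is nonempty, it spans $\supp z$. If it is empty, $z+w$ depends only on $z$ and $|w|$.
\item If $z_i\to z$ in $X(V)$ and $\alpha\in A_t(z)$, then the distance from $\alpha$ to $A_t(z_i)$ tends to zero.
\item $A(fz)\subset A(z)$ for every map $f$ of bounded spectra.
\end{enumerate}
\end{lemma}

\begin{proof}
For $t=|w|^2>0$, let $\Lambda_t(z)\subset\supp z\oplus\R$ be the linear space of all $(l,a)$ with $l+aw\in\supp(z+w)$. Its slice at $a=1$ is $A_t(z)$. Take $w'$ orthogonal to $w$ and $\supp z$, with $|w'|^2=t'>0$. Then
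\[
\{\,l+aw+aw':(l,a)\in\Lambda_{t+t'}(z)\,\}=\supp(z+w+w')\subset\supp(z+w)\oplus\R w'.
\]
Therefore $\Lambda_{t+t'}(z)\subset\Lambda_t(z)$, and $\Lambda_{t'}(z+w)$ consists of the pairs $(l+aw,a)$ with $(l,a)\in\Lambda_{t+t'}(z)$. By dimension, $\Lambda_{t+\epsilon}(z)$ is constant for small $\epsilon>0$. When $t>0$, its value is $\Lambda_t(z)$, by (S2) applied to $z+cw$ as $c$ decreases to $1$. When $t=0$ we call its value $\Lambda_0(z)$. This proves (1) and (2).

Let $L$ be the projection of $\Lambda_0(z)$ to $\supp z$. For all $c>0$ the point $z+cw$ is supported on $L\oplus\R w$. Then so is $z$, and hence $L=\supp z$. If $A(z)$ is nonempty, then $A(z)\times\{1\}$ spans $\Lambda_0(z)$, so $A(z)$ spans $\supp z$. If it is empty, then $z+w$ is supported on $\supp z$, and the isometries fixing $\supp z$ act transitively on the $w$ of a given length. This proves (3).

By (1), it is enough to prove (4) for $t>0$. Every subnet has a further subnet along which $\Lambda_t(z_i)$ converges to a subspace $\Lambda$. Applying (S2) to $z_i+w$, with $w\perp V$, gives $(\alpha,1)\in\Lambda$. So there are $(l_i,a_i)\in\Lambda_t(z_i)$ converging to $(\alpha,1)$, and $l_i/a_i\to\alpha$. Finally, (5) holds because $\supp f(z+w)\subset\supp(z+w)$.
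\end{proof}

\section{The smash product of orthogonal spectra}\label{sec-smash}

In this section we show that the smash product of orthogonal spectra has the derived homotopy type without any cofibrancy. We first deduce this from two propositions, whose proofs occupy the remaining subsections.

\subsection{Main statements and proofs}

\begin{theorem}\label{smash}
Let $X$ and $Y$ be admissible, and let $X^c\to X$ and $Y^c\to Y$ be stable equivalences with cofibrant sources. Then $X^c\sm Y^c\to X\sm Y$ is split injective on homotopy groups. It is a stable equivalence if the levels of $X\sm Y$ have CW type.
\end{theorem}

In Steenrod homotopy no condition on homotopy types is needed.

\begin{theorem}\label{steenrod}
If $X$ and $Y$ have paracompact levels, then $\mu\colon h_*(X,Y)\to h_*(X\sm Y)$ is an isomorphism.
\end{theorem}

\begin{remark}\label{earring}
Theorem \ref{smash} fails if the CW conditions are dropped, even for compact metrizable levels. Let $K=\{0\}\cup\{1/i:i\ge1\}$, based at $0$, and let $X=\Sigma^\infty K$. The retractions $K\to\{0,1/i\}$ assign an infinite integer matrix to each element of $\pi_0(X\sm X)$. Rationally, $\pi_0(X^c\sm X^c)$ is spanned by products of homotopy classes, so its elements give matrices of finite rank. But the loop in $K\sm K\sm S^1$ which runs once around the circle at each $(1/i,1/i)$ gives the identity matrix.
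\end{remark}

Suppose that $X$, $Y$ and $X\sm Y$ are bounded. If $x\in X_\infty$ and $y\in Y_\infty$ have orthogonal supports, choose large orthogonal subspaces containing these supports, and use (S1) to form $x\sm y\in(X\sm Y)_\infty$. Any two choices can be compared with a third whose additional directions are orthogonal to both, so $x\sm y$ is well defined. Every element of $(X\sm Y)_\infty$ has this form. The product is equivariant, and
\[
(x+w)\sm y=(x\sm y)+w=x\sm(y+w)
\]
for $w$ orthogonal to both supports.

\begin{proposition}\label{factor}
Let $X$, $Y$ and $X\sm Y$ be bounded.
\begin{enumerate}
\item $A(x\sm y)\subset A(x)+A(y)$. In particular, if $x\sm y$ is primitive, then so are $x$ and $y$.
\item If $x$ and $y$ are primitive, then $A(x\sm y)=A(x)\oplus A(y)$, and $x\sm y=x'\sm y'$ implies $x=x'$ and $y=y'$.
\end{enumerate}
\end{proposition}

A {\em compact subspectrum} is a subspectrum generated by compact subsets of finitely many levels. Its levels are compact, and it is bounded if the ambient spectrum is. If $X'\subset X$ and $Y'\subset Y$ are compact subspectra, then so is the image $X'Y'$ of $X'\sm Y'$ in $X\sm Y$.

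\begin{proposition}\label{compact}
Let $X$, $Y$ and $X\sm Y$ be bounded, with compact subspectra $X'$, $Y'$ and $Z'$. Suppose that $X'Y'\subset Z'$ and that every primitive element of $Z'_\infty$ lies in $(X'Y')_\infty$. Then $\mu\colon h_*(X',Y')\to h_*(Z')$ is an isomorphism.
\end{proposition}

We also need the standard presentation of a smash product. For $V=\R^n$, a point of
\begin{equation}\label{E}
E=\coprod_{p+q=n}O(n)\times X(\R^p)\times Y(\R^q)
\end{equation}
determines a splitting $V=U\oplus U'$ and points $x\in X(U)$ and $y\in Y(U')$. The space $(X\sm Y)(V)$ is the quotient of $E$ by the smallest closed equivalence relation with three properties. It identifies points which give the same $(U,x,y)$. It identifies all points for which $x$ or $y$ is the basepoint. And it identifies $(x+w,y)$ with $(x,y+w)$.

\begin{proof}[Proof of Theorem \ref{steenrod}]
In each level, the sequences $X^N$, $Y^N$ and $X^N\sm Y^N$ are eventually constant. So $h_*(X\sm Y)$ is the colimit of the groups $h_*(Z')$, taken over all $N$ and all compact subspectra $Z'\subset X^N\sm Y^N$. Likewise $h_*(X,Y)$ is the colimit of the groups $h_*(X',Y')$ with $X'\subset X^N$ and $Y'\subset Y^N$. By Lemma \ref{skeleta} all these spectra are bounded.

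Given $Z'\subset X^N\sm Y^N$, we claim that there are $n\ge N$ and compact subspectra $X'\subset X^n$ and $Y'\subset Y^n$ such that $X'Y'$ contains every primitive element of the image $Z''\subset X^n\sm Y^n$ of $Z'$. Granting this, Proposition \ref{compact} gives
\[
h_*(X',Y')\cong h_*(Z''\cup X'Y'),
\]
and this remains true when $X'$ and $Y'$ are enlarged. Surjectivity of $\mu$ follows by choosing $Z'$ to carry a given class. For injectivity, choose $Z'$ so that the image of a given class vanishes in $h_*(Z')$, and enlarge $X'$ and $Y'$ to contain the images of the subspectra which carry that class.

To prove the claim, choose $n\ge N$ so that $X^N$, $Y^N$, $X^N\sm Y^N$ and $Z'$ are $n$-bounded, and put $V=\R^n$. By Proposition \ref{factor} and (S1), each primitive $z\in Z'(V)$ is uniquely of the form $x\sm y$, with $x\in X^N(V)$ and $y\in Y^N(V)$. Let $B\subset X(V)$ be the set of images of these first factors.

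Suppose that $B$ contains an infinite closed discrete set $\{b_i\}$, and choose a primitive $z_i\in Z'(V)$ giving each $b_i$. Consider the presentation \eqref{E} of $(X^N\sm Y^N)(V)$. Taking the first factor defines a continuous map $E\to X(V)$. By uniqueness of factorization, it sends the whole fibre over $z_i$ to $b_i$. A compact subset of $E$ therefore meets only finitely many of these fibres, so any union of them is closed. Thus $\{z_i\}$ is an infinite closed discrete subset of the compact space $Z'(V)$, a contradiction.

By Lemma \ref{para}, $\overline B$ is a compact subset of $X(V)=X^n(V)$. Let it generate $X'\subset X^n$, and define $Y'$ in the same way. A primitive element of $Z''_\infty$ is the image of an element of $Z'_\infty$. That element is primitive by Lemma \ref{affine}(5), and an isometry moves it into $Z'(V)$. This proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smash}]
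The smash product preserves stable equivalences between cofibrant spectra. So we may assume that $X^c\to X$ and $Y^c\to Y$ are level equivalences. They are then based homotopy equivalences in each level. By \eqref{mu} and Theorem \ref{steenrod}, the composite
\[
\pi_*(X^c\sm Y^c)\to\pi_*(X\sm Y)\to h_*(X\sm Y)
\]
is an isomorphism. The second map is an isomorphism if the levels of $X\sm Y$ have CW type.
\end{proof}

\subsection{Proof of Proposition \ref{factor}}
The difficulty is that the relation on \eqref{E} is a closure, so related points need not be joined by finitely many elementary moves. We construct an invariant which survives this closure. For $x\in X_\infty$ and $y\in Y_\infty$ with orthogonal supports, put
\[
\T(x,y)=\bigl\{\,(x+\beta,\ y+\alpha,\ \alpha+\beta):\ \alpha\in A_{|\beta|^2}(x),\ \beta\in A_{|\alpha|^2}(y)\,\bigr\}.
\]
This is a subset of $X_\infty\times Y_\infty\times\R^\infty$. Let $U\supset\supp x$ and $U'\supset\supp y$ be orthogonal. By Lemma \ref{affine}(2), the conditions on $\alpha$ and $\beta$ are equivalent to
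\begin{equation}\label{cond}
\alpha\in U,\qquad\beta\in U',\qquad\alpha+\beta\in A(x+\beta)\cap A(y+\alpha).
\end{equation}

\begin{lemma}\label{invariant}
The set $\T(x,y)$ depends only on $x\sm y$.
\end{lemma}

\begin{proof}
Take $V=\R^n$ large. Having the same $\T$ is an equivalence relation on the space $E$ of \eqref{E}. We show that it contains the generating identifications and is closed.

If $x$ or $y$ is the basepoint, then $\T(x,y)$ is empty. By Lemma \ref{affine}(2), $\T(x+w,y)$ consists of the triples $(x+(w+\beta),\,y+(w+\alpha),\,w+\alpha+\beta)$ with
\[
\alpha\in A_{|w|^2+|\beta|^2}(x),\qquad\beta\in A_{|w|^2+|\alpha|^2}(y).
\]
This description is symmetric, so $\T(x+w,y)=\T(x,y+w)$.

Closedness can be tested on compact subsets of $E\times E$. Take a convergent net of related pairs in such a subset, and write it as $(x_i,y_i)\to(x,y)$ and $(x_i',y_i')\to(x',y')$. The splittings of $V$ converge as well. Let $(\alpha,\beta)$ define a triple $\tau\in\T(x,y)$. By Lemma \ref{affine}(1), there is an $\epsilon>0$ with $\alpha\in A_{|\beta|^2+\epsilon}(x)$ and $\beta\in A_{|\alpha|^2+\epsilon}(y)$. By Lemma \ref{affine}(4), there are
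\[
\alpha_i\in A_{|\beta|^2+\epsilon}(x_i),\qquad\beta_i\in A_{|\alpha|^2+\epsilon}(y_i)
\]
which converge to $\alpha$ and $\beta$. Eventually $|\alpha_i|^2\le|\alpha|^2+\epsilon$ and $|\beta_i|^2\le|\beta|^2+\epsilon$. From then on, by monotonicity, $(\alpha_i,\beta_i)$ defines a triple $\tau_i\in\T(x_i,y_i)$. These triples converge to $\tau$ in $X(V)\times Y(V)\times V$.

Since $\T(x_i,y_i)=\T(x_i',y_i')$, the triple $\tau_i$ is also defined by a pair $(\alpha_i',\beta_i')$ for $(x_i',y_i')$. The vectors $\alpha_i'$ and $\beta_i'$ are the components of $\alpha_i+\beta_i$ in the corresponding splitting, so they converge, say to $\alpha'$ and $\beta'$. All these nets lie in compact sets, where limits are unique. Hence $\tau=(x'+\beta',y'+\alpha',\alpha'+\beta')$. The last condition in \eqref{cond} depends only on $\tau$, so $\tau\in\T(x',y')$. By symmetry, $\T(x,y)=\T(x',y')$.
\end{proof}

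\begin{proof}[Proof of Proposition \ref{factor}]
Choose small nonzero vectors $w$ and $w'$, orthogonal to each other and to both supports. If $\gamma\in A(x\sm y)$, then
\[
\gamma+w+w'\in\supp\bigl((x+w)\sm(y+w')\bigr)\subset\supp(x+w)\oplus\supp(y+w').
\]
Comparing the coefficients of $w$ and $w'$ shows that $\gamma\in A(x)+A(y)$. Since $A(x)$ and $A(y)$ lie in orthogonal subspaces, (1) follows.

Now let $x$ and $y$ be primitive, so that $A(x)=\supp x$ and $A(y)=\supp y$. Then $(x,y,0)\in\T(x,y)$. If $x\sm y=x'\sm y'$, this triple lies in $\T(x',y')$ by Lemma \ref{invariant}. Orthogonal vectors with sum zero vanish, so $x=x'$ and $y=y'$.

For small $w$, the pair $(\alpha,\beta)=(w,0)$ defines the triple $(x+w,y+w,w)\in\T(x+w,y)$. A triple in this set is determined by its last entry, which lies in $w+A(x)+A(y)$. So ours is the unique triple whose last entry has minimal length. By Lemma \ref{invariant}, an isometry which fixes $(x\sm y)+w$ preserves $\T(x+w,y)$, and it therefore fixes $x+w$ and $y+w$. Hence the support of $(x\sm y)+w$ contains
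\[
\supp(x+w)+\supp(y+w)=A(x)\oplus A(y)\oplus\R w .
\]
This gives $A(x\sm y)\supset A(x)\oplus A(y)$ and completes (2).
\end{proof}

\subsection{Proof of Proposition \ref{compact}}
We filter by the dimension of the affine support and compare each layer with a semifree spectrum.

Let $Z$ be $n$-bounded with compact levels, and let $\dim V\ge n$. For $k\ge-1$, let $Z_{\le k}(V)$ be the set of $z\in Z(V)$ with $\dim A(z)\le k$, where $\dim\emptyset=-1$. This filtration is finite, and the structure maps preserve it. Apply Lemma \ref{affine}(4) to an affine basis of $A(z)$. It shows that $Z_{\le k}(V)$ is closed, and that $A(z)$ is a continuous function of $z$ on the set where $\dim A(z)=k$.

For $0\le k\le n$ put $Q_kZ(V)=Z_{\le k}(V)/Z_{\le k-1}(V)$. Let $\Phi_kZ\subset Q_kZ(\R^n)$ consist of the basepoint and the points with $A(z)=\R^k$. It is a compact based $O(k)$-space, and by (S1) it does not change when $n$ is increased. For $\dim V>n$ define
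\[
\varepsilon\colon G_kZ(V)=\J(\R^k,V)\sm_{O(k)}\Phi_kZ\to Q_kZ(V),\qquad(\varphi,w,z)\mapsto\varphi z+w.
\]
To check continuity we may take $V\supset\R^{n+1}$. Then $\varepsilon$ is obtained, by passing to quotients of compact spaces, from the map $(g,r,z)\mapsto g(z+re_{n+1})$, where $g\in O(V)$ and $r\in[0,\infty]$. The maps $\varepsilon$ commute with the structure maps.

\begin{lemma}\label{layer}
For every compact based space $K$, the map $\varepsilon\sm K$ is an $h_*$-isomorphism.
\end{lemma}

\begin{lemma}\label{semifree}
Let $\Gamma=O(k)\times O(l)$, and let $K$ be a compact based $\Gamma$-space. Then the direct sum maps
\[
\bigl(\J(\R^k,U_a)\sm\J(\R^l,U'_a)\bigr)\sm_\Gamma K\to\J(\R^{k+l},\R^{2a})\sm_\Gamma K
\]
induce an isomorphism on $\colim_a h_{*+2a}$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{compact}]
For large $a$, filter $X'(U_a)\sm Y'(U_a')$ by the dimension of $A(x)+A(y)$. This is a finite filtration by closed sets. By Proposition \ref{factor}(1), the pairing to $Z'(\R^{2a})$ preserves filtrations. By the long exact sequences, it suffices to prove that it induces an isomorphism on $\colim_ah_{*+2a}$ for each layer.

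By Lemma \ref{affine}(3), the structure maps of $Z'_{\le-1}$ factor through the contractible spaces $Z'_{\le-1}(V)\sm[0,\infty]$. So the colimit vanishes for the bottom layer of the target. The bottom layer of the source contains $X'_{\le-1}(U_a)\sm Y'(U'_a)$, with quotient $(X'/X'_{\le-1})(U_a)\sm Y'_{\le-1}(U'_a)$. Its colimit vanishes for the same reason.

Let $m\ge0$. By the hypothesis and Proposition \ref{factor}, the product map
\[
\bigvee_{k+l=m}O(m)_+\sm_{O(k)\times O(l)}(\Phi_kX'\sm\Phi_lY')\to\Phi_mZ'
\]
is a continuous bijection of compact spaces, hence a homeomorphism. The map of $m$th layers is the bottom row of the commutative square
\[
\begin{CD}
\bigvee_{k+l=m}G_kX'(U_a)\sm G_lY'(U_a') @>>> G_mZ'(\R^{2a})\\
@V{\varepsilon\sm\varepsilon}VV @VV{\varepsilon}V\\
\bigvee_{k+l=m}Q_kX'(U_a)\sm Q_lY'(U_a') @>>> Q_mZ'(\R^{2a}).
\end{CD}
\]
The vertical maps are $h_*$-isomorphisms by Lemma \ref{layer}. The homeomorphism above identifies the top row with a wedge of maps as in Lemma \ref{semifree}.
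\end{proof}

\begin{proof}[Proof of Lemma \ref{layer}]
Write $G=G_kZ(V)$ and $Q=Q_kZ(V)$. Let $G^0\subset G$ be the closed based subspace where $w=0$. Let $Q^0\subset Q$ consist of the basepoint and the primitive points. Then $\varepsilon$ restricts to a continuous bijection $G^0\to Q^0$, which is a homeomorphism. So it is enough to treat $G/G^0\to Q/Q^0$.

Let $\rho(z)$ be the distance from $0$ to $A(z)$. Consider the pairs $(z,\theta)$ such that $z\in Z(V)$ has $\dim A(z)=k$, the unit vector $\theta\in V$ is normal to $A(z)$, and $\rho(z)\theta\in A(z)$. Let $P$ be the one-point compactification of the space of these pairs, and let $P^0$ be the preimage of $Q^0$. When $\rho(z)>0$ there is exactly one choice of $\theta$, so $P/P^0\cong Q/Q^0$.

We show that $P$ is contractible. Fix a unit vector $e\perp V$, and base $[0,\infty]$ at $\infty$. Define $H\colon P\sm[0,\infty]\to P$ by
\[
H(z,\theta,r)=\bigl(g(z+re),\theta\bigr)\qquad\text{if $r<\infty$ and $\dim A(z+re)=k$},
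\]
and by the basepoint otherwise. Here $g$ is a rotation of the plane of $\theta$ and $e$ which takes $\rho\theta+re$ to $(\rho^2+r^2)^{1/2}\theta$, where $\rho=\rho(z)$. It is unique unless $\rho=r=0$, and then every choice fixes $z$. Write $A(z)=L+\rho\theta$ with $L$ linear. When the formula applies, Lemma \ref{affine} gives $A(z+re)=A(z)+re$, and so
\[
A\bigl(g(z+re)\bigr)=L+(\rho^2+r^2)^{1/2}\theta\subset V.
\]
By Lemma \ref{affine}(3) and (S1), $g(z+re)$ lies in $Z(V)$. Thus $H$ is well defined, and it is the identity at $r=0$.

The set $D$ on which the formula applies is open. To prove that $H$ is continuous, we show that $D\to P\setminus\{*\}$ is continuous and proper. Take a convergent net in $D$. Since $\rho$ is continuous, every cluster point of the rotations is an allowed rotation for the limit. This gives continuity, because $Z(V)\to Z(V\oplus\R e)$ is an embedding.

Now take a net $(z_i,\theta_i,r_i)$ in $D$ whose images converge to $(z',\theta)\ne *$. Then $\rho(z_i)^2+r_i^2$ converges to $\rho(z')^2$. After passing to a subnet, $r_i\to r<\infty$, $g_i\to g$ and $z_i\to z\in Z_{\le k}(V)$. We get $z'=g(z+re)$, which forces $\dim A(z+re)=\dim A(z)=k$. So the subnet converges in $D$. This proves properness.

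The restriction $P^0\sm[0,\infty]\to P$ of $H$ is a map of based contractible spaces, and it is the identity on $P^0$. Hence the induced map
\[
(P^0\sm[0,\infty])/P^0\to P/P^0
\]
is an $h_*$-isomorphism, and it remains one after smashing with $K$. The assignment $(z,\theta,r)\mapsto(z,r\theta)$ identifies its source with $G/G^0$. For primitive $z$ we have $g(z+re)=z+r\theta$. So this is the map $G/G^0\to Q/Q^0$ induced by $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{semifree}]
Put $m=k+l$, and let $C_a$ be the mapping cone of
\[
\J(\R^k,U_a)\sm\J(\R^l,U_a')\to\J(\R^m,\R^{2a}).
\]
This is a map of Thom spaces of bundles of rank $2a-m$, the first pulled back from the second. Their bases are compact free $\Gamma$-manifolds, and both are $(a-m-1)$-connected. So for large $a$ the space $C_a$ is $(3a-2m-1)$-connected. It has the $\Gamma$-homotopy type of a finite complex which is free away from the basepoint.

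Fix $a$. The dimension of $\Sigma^{2j}C_a$ grows like $2j$, while the connectivity of $C_{a+j}$ grows like $3j$. Hence the structure map $\Sigma^{2j}C_a\to C_{a+j}$ is equivariantly null-homotopic for large $j$. Therefore $\colim_ah_{*+2a}(C_a\sm_\Gamma K)=0$.
\end{proof}

\section{Topological Hochschild homology}\label{sec-thh}

Let $\tHH_\bullet(R;M)$ be the Hochschild complex, with $j$-simplices $M\sm R^{\sm j}$. Its realization $\tHH(R;M)$ is the geometric realization for orthogonal spectra, and the levelwise diagonal for symmetric spectra. The diagonal is a homotopy colimit, and it preserves degreewise stable equivalences [Sh, 4.1.4, 4.1.6].

For a symmetric ring spectrum, $\THH(R;M)$ denotes B\"okstedt's construction as in [Sh, 4.2.6]. It preserves level equivalences. For an orthogonal ring spectrum we put $\THH(R;M)=\THH(\UU R;\UU M)$. We omit $M$ when $M=R$.

We use the known comparison in the following form. If $R$ is a cofibrant symmetric ring spectrum, then a natural chain of stable equivalences joins $\tHH(R;M)$ and $\THH(R;M)$. This is [Sh, 4.2.8], with the proof corrected in [PS, 3.6 and 3.7].

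\subsection{Orthogonal ring spectra}

\begin{theorem}\label{thh-orth}
Let $R$ be an orthogonal ring spectrum and $M$ an $R$-bimodule. Suppose that $R$ and the spectra $M\sm R^{\sm j}$, $j\ge0$, are admissible. Then a natural chain of stable equivalences joins $\THH(R;M)$ to the homotopy colimit of $\UU\tHH_\bullet(R;M)$. If the levels of $\tHH(R;M)$ have CW type, the chain continues to $\UU\tHH(R;M)$.
\end{theorem}

\begin{proof}
Choose functorial cofibrant replacements $R'\to\UU R$ of symmetric ring spectra and $M'\to\UU M$ of $R'$-bimodules. These are level equivalences, and $R'$ and $M'$ are cofibrant as symmetric spectra. The adjoint maps $\PP R'\to R$ and $\PP M'\to M$ are stable equivalences with cofibrant sources. Apply Theorem \ref{smash} to $M\sm R^{\sm(j-1)}$ and $R$. By induction on $j$, it shows that
\[
\PP(M'\sm R'^{\sm j})\cong\PP M'\sm(\PP R')^{\sm j}\to M\sm R^{\sm j}
\]
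is a stable equivalence. So the adjoint map $\tHH_\bullet(R';M')\to\UU\tHH_\bullet(R;M)$ of simplicial objects is a degreewise stable equivalence. We obtain the chain
\[
\THH(R;M)\xleftarrow{\ \sim\ }\THH(R';M')\simeq\tHH(R';M')\xrightarrow{\ \sim\ }\diag\UU\tHH_\bullet(R;M).
\]

Let $K_\bullet$ be a level of $\tHH_\bullet(R;M)$. Apply Lemma \ref{real} to the homotopy equivalences $|\Sing K_j|\to K_j$. It shows that $|\diag\Sing K_\bullet|\to|K_\bullet|$ is an $h_*$-isomorphism. If $|K_\bullet|$ has CW type, this map is an isomorphism on stable homotopy groups. When that holds in every level, $\diag\UU\tHH_\bullet(R;M)\to\UU\tHH(R;M)$ is a $\pi_*$-isomorphism, and hence a stable equivalence.
\end{proof}

\begin{remark}
The admissibility hypothesis holds when $R$ and $M$ are flat, since the levels are then retracts of cell complexes. It also holds for spectra whose structure maps are not injective. For instance, let $X$ be the quotient of $\Sigma^\infty S^1$ for which $X(V)$ is the one-point compactification of $\{(t,v)\in\R\times V:|v|<|t|\}$, and let $R=S\vee X$ be the square-zero extension. The levels of $X^{\sm j}$ compactify the semialgebraic sets $\{|v|<\min_i|t_i|\}$, so they are finite complexes.
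\end{remark}

\subsection{Symmetric ring spectra}
The realization of any symmetric spectrum of simplicial sets has CW complexes as its levels. The analogue of Theorem \ref{thh-orth} would therefore have no hypothesis at all. It is false.

\begin{theorem}\label{thh-sym}
There is a commutative symmetric ring spectrum $R$ with the following properties.
\begin{enumerate}
\item The structure maps of $R$ are injective, and the unit $S\to R$ is a level equivalence. In particular, $\THH(R)\simeq S$.
\item The first derived homotopy group of $\tHH(R)$ has infinite rank.
\end{enumerate}
\end{theorem}

So no connectivity, convergence or semistability condition can take the place of flatness. Ponto and Zakharevich characterize flat spectra by two conditions, the first of which is injectivity of the structure maps [PZ]. The theorem shows that this first condition is not enough either.

We compute rationally. Let $I$ be the category of the sets $\{1,\dots,n\}$ and injections, and put
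\[
\HH_*(Y)=\colim_{n\in I}\widetilde H_{*+n}(Y_n;\Q),
\]
where the action of $\Sigma_n$ is twisted by the sign. A colimit over $I$ is the sequential colimit of the $\Sigma_n$-coinvariants, so it is exact on rational vector spaces. By [Sh, 2.3.4 and 3.1.6], $\HH_*(Y)$ is therefore the rationalized derived homotopy of $Y$; compare [Sc1, \S5]. By [Sh, 4.2.3], the product $\HH_*(Y)\otimes\HH_*(Y')\to\HH_*(Y\sm Y')$ is an isomorphism for cofibrant $Y$ and $Y'$.

With $S^1=\Delta[1]/\partial\Delta[1]$, the realization of $(\Sigma^\infty S^1)_n$ is the one-point compactification of $(0,1)^{n+1}$. Denote its coordinates by $(t,s_1,\dots,s_n)$. Let $N\subset\Sigma^\infty S^1$ be the subspectrum where $t=s_i$ for some $i$. Each $N_n$ is a union of diagonals, and so is a simplicial subset. Let $N^c\to N$ be a level equivalence with $N^c$ cofibrant.

\begin{proposition}\label{NN}
The map $\HH_0(N^c\sm N^c)\to\HH_0(N\sm N)$ has infinite dimensional cokernel. In particular, the smash product of symmetric spectra does not take level equivalences to stable equivalences.
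\end{proposition}

The proof is given in subsection \ref{sub-NN}.

\begin{proof}[Proof of Theorem \ref{thh-sym}]
Let $C$ be the mapping cone of $N^c\to N$. Its levels are contractible. Its structure maps are injective, because in each simplicial degree it is a wedge of $N$ and copies of $N^c$.

Smashing with a cofibrant spectrum preserves level equivalences [Sh, 2.2.12], and smashing with any spectrum preserves mapping cones. So $\HH_*(C\sm N^c)=0$, and hence $\HH_*(C\sm C)\cong\HH_*(C\sm N)$. Now $C\sm N$ is the cone of $N^c\sm N\to N\sm N$, and $N^c\sm N^c\to N^c\sm N$ is a level equivalence. By Proposition \ref{NN}, $\HH_0(C\sm C)$ is infinite dimensional.

Let $R=S\vee C_1\vee C_2$ be the square-zero extension of $S$ by two copies of $C$. It satisfies (1). Its Hochschild complex splits as a wedge according to the numbers of factors $C_1$ and $C_2$. Consider the summand with one factor of each kind. Modulo degeneracies, it is $C_1\sm C_2\vee C_2\sm C_1$ in degree one, $S\sm(C_1\sm C_2\vee C_2\sm C_1)$ in degree two, and trivial in all other degrees.

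The spectral sequence in $\HH_*$ of the skeleton filtration of this summand has two adjacent columns. Its only differential is $d_0-d_1+d_2=1+\tau$, where the twist $\tau$ interchanges the two wedge summands. The cokernel is isomorphic to $\HH_*(C\sm C)$ and lies in filtration one. So $\HH_1(\tHH(R))$ is infinite dimensional.
\end{proof}

In the positive direction, a failure of flatness which is confined to low levels does no harm. Let $X^{\ge k}\subset X$ be the subspectrum which is trivial below level $k$ and equal to $X$ from that level on.

\begin{proposition}\label{high}
Let $R$ be a symmetric ring spectrum such that $R^{\ge k}\cong P^{\ge k}$ for some $k$ and some flat symmetric spectrum $P$. Then $\tHH(R;M)\simeq\THH(R;M)$ for every bimodule $M$.
\end{proposition}

\begin{proof}
For any $X$, the action $X\sm S^{\ge k}\to X$ lands in $X^{\ge k}$. So for any $Y$ there are maps $(X\sm Y)_n\sm S^k\to(X^{\ge k}\sm Y)_{n+k}$. Their composites with $X^{\ge k}\sm Y\to X\sm Y$, in either order, are iterated structure maps. Hence $X^{\ge k}\sm Y\to X\sm Y$ is a $\pi_*$-isomorphism.

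Since $P\sm-$ preserves stable equivalences [HSS, \S5.3], it follows that $R\sm-$ does too. Take cofibrant replacements $R'\to R$ of ring spectra and $M'\to M$ of $R'$-bimodules. Replace the factors of $M'\sm R'^{\sm j}$ one at a time, leaving $M'$ until last. This shows that $\tHH_\bullet(R';M')\to\tHH_\bullet(R;M)$ is a degreewise stable equivalence. The cofibrant case now applies.
\end{proof}

\subsection{Proof of Proposition \ref{NN}}\label{sub-NN}
We choose cell structures for which the permutations, the structure maps and the pairings are cellular. By exactness, $\HH_*$ is the homology of the colimit of the sign-twisted cellular chain complexes. A cell which is fixed pointwise by a transposition equals its own negative in this colimit, and so it vanishes there.

\begin{proof}[Proof of Proposition \ref{NN}]
Divide $|N_n|$ into open convex cells by prescribing, for each $k$, whether $s_k<t$, $s_k=t$ or $s_k>t$. Cells with at least two equalities vanish in the colimit. The remaining cells have dimension $n$, and after a permutation we may assume that their one equality is $s_1=t$. Such a cell is a word of length $n-1$ in the two intervals $(0,t)$ and $(t,1)$. A permutation of the letters changes the orientation by its sign, which cancels the twist. The structure map multiplies by the sum of the two intervals. Hence $\HH_*(N)=\Q[p]$, concentrated in degree zero, where $p$ stands for $(0,t)$. It follows that $\HH_0(N^c\sm N^c)=\Q[p]\otimes\Q[p']$.

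By the definition of the smash product, a point of $|(N\sm N)_n|$ other than the basepoint is represented by a point $(t,u,s_1,\dots,s_n)$ of $(0,1)^{n+2}$ together with a splitting of $\{1,\dots,n\}$ into two parts. The first part must contain an $i$ with $s_i=t$, and the second a $j$ with $s_j=u$. An index may be moved between the parts whenever these conditions are preserved. Equivalently, we record an ordered pair $(i,j)$ of distinct indices with $s_i=t$ and $s_j=u$, and we may change one entry at a time. All such pairs are equivalent, with one exception. If $t=u$ and exactly two of the $s_k$ have this value, there are two inequivalent pairs.

Divide this space into cells by prescribing the class of $(i,j)$, the order relation between $t$ and $u$, and the order relations of each $s_k$ with $t$ and $u$. A cell on which three or more of the $s_k$ lie in $\{t,u\}$ is fixed pointwise by a transposition, so it vanishes in the colimit.

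The cells of top dimension have $t\ne u$ and a unique pair $(i,j)$, and their dimension is $n$. We may assume that $(i,j)=(1,2)$, and we orient these cells by the coordinates $(t,u,s_3,\dots,s_n)$. For each order of $t$ and $u$, they are words in three intervals, and the structure map multiplies by the sum of the three. So the colimit complex vanishes in positive degrees, and in degree zero it is
\[
\Q[p,p']\oplus\Q[p,p'].
\]
The summands correspond to $t<u$ and $t>u$. In both, $p$ stands for $(0,t)$ and $p'$ for $(0,u)$.

The product of the cells representing $p^a$ and $p'^b$ is cut in two by the hyperplane $t=u$. It represents $\pm(p^ap'^b,p^ap'^b)$. Thus the image of $\HH_0(N^c\sm N^c)$ is the diagonal.

Finally, consider a top cell on which $t<s_k<u$ for some $k$. Each of its faces either goes to the basepoint or has at least three of the coordinates $s_1,\dots,s_n$ in $\{t,u\}$. So this cell is a cycle in the colimit. Hence $((p'-p)f,0)$ is a cycle for every $f\in\Q[p,p']$. There are no boundaries in degree zero, and these cycles form an infinite dimensional subspace which meets the diagonal only in zero.
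\end{proof}

\end{document}
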